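\documentclass[amsmath,amssymb,pra,onecolumn]{revtex4}
\newcommand{\vk}{{\boldsymbol{k}}}
\newcommand{\vd}{{\boldsymbol{\delta}}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Sign Reversal of the Superfluid Drag at Weak Coupling in a Two-Component
Bose-Einstein Condensate on an Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero-temperature drag in a two-component Bose-Hubbard model with hopping
$t$, interaction $U$, and a large number $n$ of atoms per site. Bogoliubov theory predicts
a drag that is positive and even in the interspecies interaction. We show that this
prediction fails inside the weak-coupling regime. For hopping and density interactions of
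arbitrary finite range, we derive a two-term formula for the drag and prove an error bound
for it on any finite lattice. The first term is the Bogoliubov result. The second is due to
the exchange of three phonons and is odd in the interspecies interaction. For
nearest-neighbor hopping and on-site repulsion, it reverses the sign of the drag at
$U_c\propto t\,n^{-1/3}$, where the condensate depletion is only $O(n^{-2/3})$. This holds
for any ratio of masses and densities in a miscible mixture. For a symmetric mixture at
integer filling, we also show that the drag remains nonpositive in the large-filling limit
at every fixed $U/(tn)$. Each coefficient of our expansion has a finite thermodynamic limit.
\end{abstract}
\maketitle

\section{Introduction}

Ultracold bosons in optical lattices realize the Bose-Hubbard model with adjustable hopping,
interaction and filling \cite{jaksch,morsch}. With two condensed species, a superflow of one
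carries a current of the other. This is the drag effect of Andreev and Bashkin \cite{ab}.
Its sign determines whether vortices of different species attract or repel, and a negative
drag leads to vortex states that do not occur for a positive one \cite{dahl}.

The weak-coupling drag was calculated in the continuum by Fil and Shevchenko \cite{fil} and
on a lattice by Linder and Sudb{\o} \cite{ls}. The lattice result is positive and does not
depend on the sign of the interspecies interaction $U_{AB}$. It has since been extended to
general lattice geometries \cite{hofer} and to three components \cite{hartman}, and the drag
has been reformulated as a linear response \cite{romito}. These weak-coupling calculations
all use the Bogoliubov approximation.

Negative drag has so far been associated with strong correlations. It occurs in and near the
counterflow superfluid \cite{kuklov}, in Monte Carlo simulations \cite{kaurov,sellin}, and in
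coupled Josephson chains that transport particle-hole pairs \cite{choi}. The strongly
correlated regime has also been treated by tensor networks \cite{contessi}, by a quantum
Gutzwiller method \cite{colussi}, and exactly for a single vacancy among hard-core bosons
\cite{kiely}. Reference~\cite{ls} left the origin of negative drag as a problem for
strong-coupling methods.

The main purpose of this paper is to show that strong coupling is not needed. At large filling
$n$ the interaction suppresses relative number fluctuations long before it disorders the
phase. The Bogoliubov drag relies on these fluctuations, and it is overtaken by a term that
is formally of higher order. For nearest-neighbor hopping and on-site interactions we find
that the drag is asymptotically proportional to
\begin{equation}\label{eq:intro}
\cA\,\frac{t^{3/2}}{\sqrt{Un}}-\cB\,U,\qquad \frac{t}{n}\ll U\ll tn .
\end{equation}
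The first term is the limiting form of the result of Ref.~\cite{ls}, with $\cA>0$. The
coefficient $\cB$ has the sign of $U_{AB}$. In a repulsive mixture the drag therefore turns
negative at $U\sim tn^{-1/3}$, far below the Mott scale $U\sim tn$. To our knowledge, neither
the second term nor this reversal has been obtained before. There is an analogy with Coulomb
drag between metals, where a third-order term can dominate a second-order term that is
suppressed by electron-hole symmetry \cite{levchenko}.

The paper is arranged as follows. Section~\ref{sec:theory} defines the model and rewrites it
exactly in number and phase variables. In Sec.~\ref{sec:general} we derive the general
formula and its error bound. We then treat two limiting cases: the sign reversal in
Sec.~\ref{sec:caseI}, and arbitrary coupling at large filling in Sec.~\ref{sec:caseII}.
Section~\ref{sec:size} concerns large lattices and the numerical size of $U_c$, and
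Sec.~\ref{sec:summary} contains a summary.

\section{Theory}\label{sec:theory}

We consider two species $\alpha=A,B$ on a periodic hypercubic lattice of $N_s=L^d$ sites,
with fixed particle numbers $N_\alpha=n_\alpha N_s$. We set $\hbar$ and the lattice constant
to one. With a phase gradient $q_\alpha$ imposed along $x$, the Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{\alpha,i,\vd}t_\alpha(\vd)\big(\e{-\ii q_\alpha\delta_x}b^\dag_{j\alpha}b_{i\alpha}
+\text{H.c.}\big)+\frac12\sum_{\alpha\beta}\sum_{ii'}U_{\alpha\beta}(i-i')\,
b^\dag_{i\alpha}b^\dag_{i'\beta}b_{i'\beta}b_{i\alpha}.
\end{equation}
Here and below $j=i+\vd$, and $\vd$ runs over a finite set containing at most one vector of
each pair $\pm\vd$. We assume $t_\alpha(\vd)\geq0$, with strict inequality for the $d$ unit
vectors. The interactions are real, even, symmetric in $\alpha\beta$, and of finite range, and
$L$ exceeds twice every range. The Fourier transform $U_{\alpha\beta}(\vk)$ is assumed to be
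a positive definite matrix for all $\vk$. For on-site interactions this is the miscibility
condition $U_{AB}^2<U_AU_B$, with $U_\alpha\equiv U_{\alpha\alpha}>0$.

At $q_\alpha=0$ the ground state $\Psi$ is unique and positive by the Perron-Frobenius
theorem. The drag density $\rho_d$ is defined from the ground-state energy $E$
\cite{ab,hartman}:
\begin{equation}\label{eq:D}
\rho_d=m_Am_BD,\qquad
D=\frac1{N_s}\frac{\partial^2E}{\partial q_A\partial q_B}\Big|_{q_A=q_B=0},
\end{equation}
where $m_\alpha$ are the atomic masses.

We write $t_\alpha(\vd)=t\,\tau_\alpha(\vd)$ and $U_{\alpha\beta}=Uu_{\alpha\beta}$ with
fixed $\tau$ and $u$, and keep $n_\alpha/n$ in a compact subset of $(0,\infty)$. The scales
$t$, $U$ and $n$ define
\begin{equation}\label{eq:scales}
g=\sqrt{\frac{U}{tn}},\qquad \lambda=\sqrt{\frac{t}{Un}},\qquad
\omega_0=\sqrt{tUn},\qquad g\lambda=\frac1n .
\end{equation}
The parameter $g$ measures the variance of the phase, and $\lambda$ measures the number
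variance relative to its Poissonian value. By weak coupling we mean $g\to0$ with
$\lambda\leq\lambda_0$, where $\lambda_0$ is arbitrary but fixed. All estimates are uniform
in $\lambda\leq\lambda_0$. Their constants may depend on $L$, $\tau$, $u$, $\lambda_0$ and
the range of $n_\alpha/n$.

Number-phase expansions of lattice bosons are well known \cite{mora}. We use a version that
is exact. Let $\nu_{i\alpha}$ be the occupation numbers, and set
\begin{equation}
s=\sqrt g,\qquad \xi_{i\alpha}=s(\nu_{i\alpha}-n_\alpha),\qquad
r_\alpha=\frac{n_\alpha+1/2}{n},\qquad \kappa_\alpha(\vd)=r_\alpha\tau_\alpha(\vd).
\end{equation}
The points $\xi$ lie on a lattice with spacing of order $s$ in the real vector space $X$
defined by $\sum_i\xi_{i\alpha}=0$. Let $\phi_{i\alpha}=-\ii\partial/\partial\xi_{i\alpha}$.
Only the differences $\theta_{ij\alpha}=\phi_{j\alpha}-\phi_{i\alpha}$, which are derivatives
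along $X$, will occur. Suppressing the species index, we have
\begin{equation}
b_j^\dag b_i=nr\,\e{-\ii s\theta_{ij}/2}\,w_{ij}\,\e{-\ii s\theta_{ij}/2},\qquad
w_{ij}=\Big[\Big(1+\frac{s\lambda\xi_i}{r}\Big)\Big(1+\frac{s\lambda\xi_j}{r}\Big)\Big]^{1/2}.
\end{equation}
Indeed, $nr\,w_{ij}$ at the midpoint of a hop equals the bosonic matrix element
$\sqrt{\nu_i(\nu_j+1)}$ of that hop. This ordering is Weyl ordering, which we denote by
$\{\cdot\}_W$. Up to an additive constant, $H/\omega_0$ at zero twist and its derivative with
respect to $q_\alpha$ are
\begin{align}
\cH&=\frac{2}{s^2}\sum_{\alpha,i,\vd}\kappa_\alpha(\vd)
\{1-w_{ij\alpha}\cos s\theta_{ij\alpha}\}_W+\frac12\,\xi\cdot u\xi,\label{eq:cH}\\
\cJ_\alpha&=\frac{2}{s^2}\sum_{i,\vd}\kappa_\alpha(\vd)\,\delta_x
\{w_{ij\alpha}\sin s\theta_{ij\alpha}\}_W .\label{eq:cJ}
\end{align}
Let $\Lambda_0<\Lambda_1$ be the two lowest eigenvalues of $\cH$. Since
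$\partial^2H/\partial q_A\partial q_B=0$, second-order perturbation theory in the twists gives
\begin{equation}\label{eq:kubo}
\frac{D}{\omega_0}=-\frac{2}{N_s}\operatorname{Re}
\langle\cJ_A\Psi,(\cH-\Lambda_0)^{-1}\cJ_B\Psi\rangle .
\end{equation}
The inverse is well defined here. The state $\Psi$ is real and $\cJ_\alpha$ is Hermitian and
purely imaginary, so $\cJ_\alpha\Psi$ is orthogonal to $\Psi$.

\section{Results}

\subsection{General solution}\label{sec:general}

Expanding Eqs.~(\ref{eq:cH}) and (\ref{eq:cJ}) gives formal series
$\sum_{p\geq0}s^p\cH_p$ and $\sum_{p\geq0}s^p\cJ_{\alpha,p}$, whose coefficients are
Weyl-ordered polynomials in $\xi$ and $\theta$. There are no terms of order $1/s$, because
$\sum_i(\xi_i+\xi_j)=\sum_i\theta_{ij}=0$ for each $\vd$. The terms that we need explicitly are
\begin{align}
\cH_0&=\sum_{\alpha,i,\vd}\kappa_\alpha(\vd)\Big[\theta_{ij\alpha}^2+
\frac{\lambda^2(\xi_{j\alpha}-\xi_{i\alpha})^2}{4r_\alpha^2}\Big]+\frac12\,\xi\cdot u\xi,
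\label{eq:H0}\\
\cJ_{\alpha,0}&=\frac{\lambda}{r_\alpha}\sum_{i,\vd}\kappa_\alpha(\vd)\,\delta_x
(\xi_{i\alpha}+\xi_{j\alpha})\theta_{ij\alpha},\label{eq:J0}\\
\cJ_{\alpha,1}&=-\sum_{i,\vd}\kappa_\alpha(\vd)\,\delta_x\Big\{\frac{\theta_{ij\alpha}^3}{3}+
\frac{\lambda^2(\xi_{j\alpha}-\xi_{i\alpha})^2\theta_{ij\alpha}}{4r_\alpha^2}\Big\}_W .
\label{eq:J1}
\end{align}
The operator $\cH_0$ is a harmonic oscillator on $L^2(X)$ with strictly positive frequencies
for every real $\lambda$, including $\lambda=0$. The Bogoliubov current $\cJ_{\alpha,0}$
vanishes at $\lambda=0$, while $\cJ_{\alpha,1}$ does not. We must therefore control the
expansion uniformly as $\lambda\to0$. We do so by the method of approximate eigenfunctions,
which was developed for difference operators in Ref.~\cite{klein}. The argument below is
self-contained.

\emph{Spectral gap.} The quadratic form of $\cH$ is exactly
\begin{align}
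\langle\psi,\cH\psi\rangle&=\sum_{\{\nu,\nu'\}}\kappa\,w\,
\frac{|\psi(\nu')-\psi(\nu)|^2}{s^2}
+\sum_\nu\Big(P+\frac12\,\xi\cdot u\xi\Big)|\psi(\nu)|^2,\label{eq:form}\\
P&=\frac1{2\omega_0}\sum_{\alpha,i,\vd}t_\alpha(\vd)
\Big[\big(\sqrt{\nu_{i\alpha}+1}-\sqrt{\nu_{j\alpha}}\big)^2+
\big(\sqrt{\nu_{j\alpha}+1}-\sqrt{\nu_{i\alpha}}\big)^2\Big].\notag
\end{align}
The first sum runs over unordered pairs of configurations related by one hop, with $w$
evaluated at their midpoint. Every term is nonnegative, and $\xi\cdot u\xi\geq c|\xi|^2$.

Take any sequence with $s\to0$ along which $\lambda$ and $r_\alpha$ converge and $\Lambda_1$
is bounded. On bounded sets of $\xi$, $w$ tends uniformly to one, and $P$ tends uniformly to
the $\lambda^2$ term of Eq.~(\ref{eq:H0}). Regard the two lowest eigenvectors as orthonormal
step functions on $X$. By Eq.~(\ref{eq:form}), their second moments in $\xi$ are bounded, and
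their difference quotients along the hopping directions are bounded in $L^2$ on every ball.
The hops generate the configuration lattice. The Kolmogorov-Riesz criterion thus yields a
subsequence that converges in $L^2(X)$ to an orthonormal pair. The difference quotients
converge weakly to the corresponding derivatives. By lower semicontinuity, every unit vector
in the span of the limiting pair has $\cH_0$ energy at most $\liminf\Lambda_1$. If
$\Lambda_0^{(0)}<\Lambda_1^{(0)}$ are the lowest eigenvalues of the limiting oscillator, the
min-max principle gives
\begin{equation}\label{eq:gap}
\liminf\Lambda_1\geq\Lambda_1^{(0)} .
\end{equation}

\emph{Formal solution.} Let $\psi_0$ be the Gaussian ground state of $\cH_0$, and let
$\mathcal G$ be the space of polynomials times $\psi_0$. All $\cH_p$ and $\cJ_{\alpha,p}$, as
well as the reduced resolvent of $\cH_0$, map $\mathcal G$ to itself. Rayleigh-Schr\"odinger
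theory therefore produces a real normalized formal series $\psi=\sum_ps^p\psi_p$ with
$\psi_p\in\mathcal G$, and a formal eigenvalue $\Lambda=\Lambda_0^{(0)}+O(s)$. Since $\psi$ is
real, $\langle\psi,\cJ_B\psi\rangle=0$ to all orders. This is the solvability condition for
$(\cH-\Lambda)\chi=\cJ_B\psi$, so that equation also has a formal solution with coefficients
in $\mathcal G$. All coefficients depend smoothly on $\lambda$ and $r_\alpha$.

\emph{Remainder.} For $f\in\mathcal G$, let $Sf$ be its restriction to the physical
configurations, multiplied by the square root of the volume per lattice point. The physical
region contains a ball $|\xi|\leq c/s$. Poisson summation and Gaussian decay then show that
$\langle Sf,Sf'\rangle-\langle f,f'\rangle$ is smaller than any power of $s$. Moreover, for
every $M$,
\begin{equation}\label{eq:taylor}
\Big\|\cH Sf-S\sum_{p<M}s^p\cH_pf\Big\|=O(s^M),
\end{equation}
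and likewise for $\cJ_\alpha$. For $|\xi|\leq s^{-1/2}$ this is Taylor's theorem, with a
remainder bounded by $s^M$ times a polynomial times a Gaussian. For $|\xi|>s^{-1/2}$ every
term is smaller than any power of $s$, because $\nu_{i\alpha}\leq N_\alpha$ makes $w$
bounded. The bound on $w$ also gives $\|\cJ_\alpha\|=O(s^{-2})$.

Now truncate $\psi$, $\chi$ and $\Lambda$ at order $M$. By Eq.~(\ref{eq:taylor}),
$\|(\cH-\Lambda)S\psi\|=O(s^M)$, so $\cH$ has an eigenvalue within $O(s^M)$ of $\Lambda$. By
Eq.~(\ref{eq:gap}) and compactness of the parameter set, this eigenvalue is $\Lambda_0$, and
$\Lambda_1-\Lambda_0$ is bounded below uniformly for small $s$. Hence $\Psi=S\psi+O(s^M)$ and
\begin{equation}
(\cH-\Lambda_0)S\chi=\cJ_B\Psi+O(s^{M-2}).
\end{equation}
Using the gap once more, we see that Eq.~(\ref{eq:kubo}) equals
$-(2/N_s)\operatorname{Re}\langle\cJ_A\psi,\chi\rangle+O(s^{M-4})$. As $M$ is arbitrary, the
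formal series for $D/\omega_0$ is asymptotic to all orders, uniformly in $\lambda$.

\emph{Symmetries.} The inversion $(\xi,\theta)\to(-\xi,-\theta)$ combined with $s\to-s$
leaves Eqs.~(\ref{eq:cH}) and (\ref{eq:cJ}) unchanged. Thus only powers of $g=s^2$ occur.
The same inversion combined with $\lambda\to-\lambda$ leaves $\cH$ unchanged and reverses both
currents. Thus each coefficient is even in $\lambda$. It follows that
\begin{equation}\label{eq:series}
\frac{D}{\omega_0}\sim\sum_{p\geq0}g^pd_p(\lambda),\qquad
\frac{D}{\omega_0}=d_0(\lambda)+g\,d_1(0)+O(g\lambda^2+g^2).
\end{equation}
By Eq.~(\ref{eq:J0}), $d_0$ is $\lambda^2$ times a smooth function. Replacing $n_\alpha+1/2$
by $n_\alpha$ changes $r_\alpha$ by $g\lambda/2$, which affects Eq.~(\ref{eq:series}) only
within its error term. We make this replacement and evaluate the two coefficients in the
original units.

\emph{First coefficient.} Define
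\begin{equation}
\epsilon^\alpha_\vk=2\sum_\vd t_\alpha(\vd)(1-\cos\vk\cdot\vd),\qquad
v^\alpha_\vk=\frac{\partial\epsilon^\alpha_\vk}{\partial k_x},\qquad
F_{AB}=U_{AB}(\vk)\sqrt{n_An_B}.
\end{equation}
Let $\varphi=s\phi$ be the phase and $\ell=\xi/s$ the number fluctuation. Then
\begin{equation}\label{eq:KM}
\omega_0\cH_0=\frac12{\sum_\vk}'\big(\varphi_\vk^\dag K_\vk\varphi_\vk+
\ell_\vk^\dag M_\vk\ell_\vk\big),\qquad
K_\vk=\operatorname{diag}(2n_\alpha\epsilon^\alpha_\vk),\qquad
M_\vk=U(\vk)+\operatorname{diag}\Big(\frac{\epsilon^\alpha_\vk}{2n_\alpha}\Big),
\end{equation}
where a prime excludes zero momenta. The eigenvalues of $K_\vk M_\vk$ are the squared
Bogoliubov energies $\cE_{\vk\pm}^2$. The current
$\omega_0\cJ_{\alpha,0}=\ii\sum_\vk v^\alpha_\vk\ell_{-\vk\alpha}\varphi_{\vk\alpha}$ shifts
the Matsubara frequency of species $\alpha$ to $\omega+\ii q_\alpha v^\alpha_\vk$. The
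zero-point energy is therefore, up to a constant,
\begin{equation}
\frac12{\sum_\vk}'\int\frac{d\omega}{2\pi}
\ln\big(R_AR_B-4F_{AB}^2\epsilon^A_\vk\epsilon^B_\vk\big),\qquad
R_\alpha=(\omega+\ii q_\alpha v^\alpha_\vk)^2+(K_\vk M_\vk)_{\alpha\alpha}.
\end{equation}
The mixed derivative of the logarithm at zero twist is
$16\omega^2F_{AB}^2\epsilon^A_\vk\epsilon^B_\vk v^A_\vk v^B_\vk/
[(\omega^2+\cE_{\vk+}^2)(\omega^2+\cE_{\vk-}^2)]^2$. Carrying out the integral gives the
contribution of $d_0$,
\begin{equation}\label{eq:D1}
D_1=\frac{2}{N_s}{\sum_\vk}'\frac{F_{AB}^2\,\epsilon^A_\vk\epsilon^B_\vk\,v^A_\vk v^B_\vk}
{\cE_{\vk+}\cE_{\vk-}(\cE_{\vk+}+\cE_{\vk-})^3}.
\end{equation}
This is the known Bogoliubov drag \cite{ls,hofer}. For nearest-neighbor hopping its prefactor
is $8t_At_B$, in agreement with Eq.~(38) of Ref.~\cite{hartman}; Ref.~\cite{ls} has
$4t_At_B$.

\emph{Second coefficient.} At $\lambda=0$ we have $\cJ_{\alpha,0}=0$. Hence $d_1(0)$ is given
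by Eq.~(\ref{eq:kubo}) with $\cH_0$, $\psi_0$ and $\cJ_{\alpha,1}$ alone. If
$a_1+a_2+a_3=0$, then $\prod_p(\e{\ii a_p}-1)=2\ii\sum_p\sin a_p$. Equation~(\ref{eq:J1})
thus becomes
\begin{equation}\label{eq:J3}
\omega_0s\cJ_{\alpha,1}=-\frac{\ii n_\alpha}{3\sqrt{N_s}}
{\sum_{\vk_1+\vk_2+\vk_3=0}}^{\!\!\!\!\!\prime}\ \ \Gamma_\alpha\,
\varphi_{\vk_1\alpha}\varphi_{\vk_2\alpha}\varphi_{\vk_3\alpha},\qquad
\Gamma_\alpha=v^\alpha_{\vk_1}+v^\alpha_{\vk_2}+v^\alpha_{\vk_3},
\end{equation}
with momenta added modulo reciprocal lattice vectors. At $\lambda=0$ the phase propagator is
$[K_\vk+\omega^2U(\vk)^{-1}]^{-1}$. Its off-diagonal element is
\begin{equation}\label{eq:G}
G(\vk,\omega)=\frac{U_{AB}(\vk)\,\omega^2}
{(\omega^2+\Omega_{\vk+}^2)(\omega^2+\Omega_{\vk-}^2)},
\end{equation}
where $\Omega_{\vk\pm}^2$ are the eigenvalues of $K_\vk U(\vk)$.

Equation~(\ref{eq:kubo}) is $-1/N_s$ times the correlation function of the two currents,
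integrated over all imaginary times. We apply Wick's theorem. Contractions within one current
vanish, since $\Gamma_\alpha=0$ for momenta $(\vk,-\vk,0)$. There remain six equal
contractions between the two currents. Since $\Gamma_\alpha$ is odd in the momenta, the
contribution of $g\,d_1(0)$ is
\begin{equation}\label{eq:D2}
D_2=-\frac{2n_An_B}{3N_s^2}{\sum_{\vk_1+\vk_2+\vk_3=0}}^{\!\!\!\!\!\prime}\ \
\Gamma_A\Gamma_B\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\,
G(\vk_1,\omega_1)G(\vk_2,\omega_2)G(\vk_3,\omega_1+\omega_2).
\end{equation}

We have $\omega_0\lambda^2=t\lambda$ and $\omega_0g=U$. We have thus proved that there are
constants $C$ and $g_0$ such that, for all $g\leq g_0$ and $\lambda\leq\lambda_0$,
\begin{equation}\label{eq:main}
\boxed{\;|D-D_1-D_2|\leq Cg\,(t\lambda+U),\qquad D_1=t\lambda\,a(\lambda),\qquad
D_2=-\cB U.\;}
\end{equation}
Here $a$ is smooth and even in $\lambda$. Apart from this dependence, $a$ and $\cB$ depend
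only on $L$ and on the fixed ratios $\tau$, $u$ and $n_\alpha/n$.
Equations~(\ref{eq:D2}) and (\ref{eq:main}) are our central result. The error is smaller by
a factor $g$ than the sum of the scales of the two terms, whichever of them dominates.

The new term $D_2$ is odd in $U_{AB}$, whereas $D_1$ is even. It is also specific to the
lattice: the vertex $\Gamma_\alpha$ is the total velocity of three particles with zero total
momentum, and this vanishes for a parabolic dispersion.

\subsection{Limiting case I: Nearest-neighbor hopping and on-site interactions}
\label{sec:caseI}

We now specialize to the model for which the drag was calculated in Ref.~\cite{ls}, with
$U_{AB}\neq0$ and $L\geq3$. Write $\hat k_\mu=2\sin(k_\mu/2)$ and
$\hat k^2=\sum_\mu\hat k_\mu^2$. Then $\epsilon^\alpha_\vk=t_\alpha\hat k^2$ and
$\Omega_{\vk\pm}=c_\pm\hat k$, where $c_\pm^2$ are the eigenvalues of the matrix
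$(2n_\alpha t_\alpha U_{\alpha\beta})$. The identity
$\sum_p\sin a_p=-4\prod_p\sin(a_p/2)$ for $a_1+a_2+a_3=0$ gives
\begin{equation}\label{eq:square}
\Gamma_A\Gamma_B=t_At_B\,\hat k_{1x}^2\hat k_{2x}^2\hat k_{3x}^2\geq0 .
\end{equation}
This does not vanish identically, as the choice $k_{1x}=k_{2x}=2\pi/L$ shows. By
Eq.~(\ref{eq:G}), $G$ has the sign of $U_{AB}$ at every nonzero frequency. Consequently $\cB$
is nonzero and has the sign of $U_{AB}$, for any masses and densities.

Equation~(\ref{eq:D1}) shows that $a(\lambda)>0$ on $[0,\lambda_0]$. For small $\lambda$ we
have $a(\lambda)=\cA+O(\lambda^2)$, where
\begin{equation}\label{eq:A}
t\lambda\cA=\frac{8t_A^2t_B^2n_An_BU_{AB}^2}{c_+c_-(c_++c_-)^3}\,I,\qquad
I=\frac1{N_s}{\sum_\vk}'\frac{\sin^2k_x}{\hat k}.
\end{equation}
Together with Eq.~(\ref{eq:main}), this establishes Eq.~(\ref{eq:intro}).

For $U_{AB}<0$ both terms are positive, and $D>0$ throughout the weak-coupling regime. For
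$U_{AB}>0$ they compete. Put $Y=U/(t\lambda)=(U/t)^{3/2}n^{1/2}$, so that
$\lambda^2=(Yn)^{-2/3}$ and $g=Y^{1/3}n^{-2/3}$. Equation~(\ref{eq:main}) reads
\begin{equation}
\frac{D}{t\lambda}=a(\lambda)-\cB Y+O\big(g(1+Y)\big).
\end{equation}
If $\cB Y\leq\frac12\min a$, the right-hand side is positive for large $n$. If
$\cB Y\geq2\max a$, it is negative for all $g\leq g_0$, after decreasing $g_0$ if necessary.
Between these values both $\lambda^2$ and $g$ are $O(n^{-2/3})$, and the right-hand side is
$\cA-\cB Y+O(n^{-2/3})$. We conclude that there is a constant $C'$ such that, for all
sufficiently large $n$,
\begin{equation}\label{eq:reversal}
\begin{aligned}
\rho_d&>0\quad\text{for}\quad t/(\lambda_0^2n)\leq U\leq U_c\,(1-C'n^{-2/3}),\\
\rho_d&<0\quad\text{for}\quad U_c\,(1+C'n^{-2/3})\leq U\leq g_0^2\,tn,
\end{aligned}
\qquad\quad
\boxed{\;U_c=t\Big(\frac{\cA}{\cB}\Big)^{2/3}n^{-1/3}.\;}
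\end{equation}
The filling need not be commensurate.

The reversal takes place at weak coupling by either of the usual criteria. First,
$U_c/t\to0$ as $n\to\infty$. Second, the gas is almost fully condensed. To see this, note
that $\omega_0\cH$ is the sum of
$\sum_{\alpha\vk}\epsilon^\alpha_\vk b^\dag_{\vk\alpha}b_{\vk\alpha}$ and nonnegative terms,
and that $\Lambda_0=O(1)$. The number of atoms with $\vk\neq0$ is therefore
$O(\omega_0/t)=O(ng)$. The depleted fraction is $O(g)$, which is $O(n^{-2/3})$ at $U_c$.

In the whole range $U_c\ll U\ll tn$, the Bogoliubov formula is thus not even the leading
term. It has the wrong sign for a repulsive mixture, and it underestimates the magnitude of
the drag by a factor $(U/U_c)^{3/2}$.

\subsection{Limiting case II: Symmetric mixture at arbitrary coupling}\label{sec:caseII}

We next ask whether the drag can become positive again when $g$ is no longer small. We keep
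the model of Sec.~\ref{sec:caseI} and take $t_\alpha=t$, $U_\alpha=U$, $U_{AB}=yU$ with
$0<y<1$, and $n_\alpha=n$ with $n$ an integer. Letting $n\to\infty$ at fixed $g>0$ turns
$H/(tn)$, up to a constant, into the quantum rotor model
\begin{equation}
H_R=h_A(q_A)+h_B(q_B)+yg^2\sum_i\ell_{iA}\ell_{iB},\qquad
h(q)=-\sum_{i,\vd}\big(\e{-\ii q\delta_x}T_{ij}+\text{H.c.}\big)+\frac{g^2}{2}\sum_i\ell_i^2 .
\end{equation}
The $\ell_{i\alpha}$ are integers that sum to zero for each species, and $T_{ij}$ transfers
one unit from $i$ to $j$.

To justify the limit, extend $H/(tn)$ to all such integers by giving zero amplitude to hops
that involve a negative occupation. The added states decouple, and their energies diverge
with $n$. The hopping and current operators are uniformly bounded and converge strongly,
while the interaction has compact resolvent. The resolvents therefore converge in norm, and
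$D/(tn)$ converges to the drag $D_R(g)$ of the rotor model, locally uniformly in $g$. The
ground state of $H_R$ is simple and isolated, so $D_R$ is real analytic for $g>0$
\cite{kato}.

Its sign follows from the reflection argument of Kennedy, Lieb and Shastry and of Lieb
\cite{kls}, applied after a particle-hole transformation of species $B$. Represent a state by
the matrix $\Psi_{\ell\ell'}=\psi(\ell_A=\ell,\ell_B=-\ell')$. The transformation
$\ell\to-\ell$ takes $h(q)$ to $h(-q)=h(q)^{\mathrm T}$. The energy of a normalized state is
hence
\begin{equation}\label{eq:trace}
\Tr[\Psi\Psi^\dag h(q_A)]+\Tr[\Psi^\dag\Psi\,h(q_B)]-yg^2\sum_i\Tr[\Psi^\dag\ell_i\Psi\ell_i].
\end{equation}
Let $\Psi=\sum_p\sigma_p|u_p\rangle\langle v_p|$ be the singular value decomposition of the
ground state at twists $(q,-q)$. Define the normalized states
$\Psi_1=(\Psi\Psi^\dag)^{1/2}$ and $\Psi_2=(\Psi^\dag\Psi)^{1/2}$. They have finite energy,
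because $\|\ell_i\Psi_1\|=\|\ell_i\Psi\|$ and $\|\Psi_2\ell_i\|=\|\Psi\ell_i\|$ in the
Hilbert-Schmidt norm. Furthermore,
\begin{equation}
\Tr[\Psi^\dag\ell_i\Psi\ell_i]=\sum_{pp'}\sigma_p\sigma_{p'}
\langle u_p|\ell_i|u_{p'}\rangle\langle v_{p'}|\ell_i|v_p\rangle
\leq\frac12\Tr[(\Psi_1\ell_i)^2]+\frac12\Tr[(\Psi_2\ell_i)^2].
\end{equation}
We use $\Psi_1$ as a trial state at twists $(q,q)$ and $\Psi_2$ at $(-q,-q)$. With
time-reversal symmetry, the ground-state energy of $H_R$ obeys
\begin{equation}
E_R(q,-q)\geq\tfrac12\big[E_R(q,q)+E_R(-q,-q)\big]=E_R(q,q).
\end{equation}
Since $E_R(q,q)-E_R(q,-q)=2N_sD_Rq^2+O(q^4)$, we obtain
\begin{equation}\label{eq:rotor}
\lim_{n\to\infty}\frac{D}{tn}=D_R(g)\leq0\qquad\text{for all }g>0\text{ and }L\geq3 .
\end{equation}

Letting $n\to\infty$ in Eq.~(\ref{eq:main}) gives $D_R=-\cB g^2+O(g^3)$, so the analytic
function $D_R$ is not identically zero. It is therefore strictly negative, except possibly at
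isolated values of $g$. On any compact set of $g$ that avoids those values, $\rho_d<0$ for
all sufficiently large integer $n$. The negative drag that sets in at $U_c$ thus extends to
the strongly correlated regime, in agreement with the sign found there in simulations
\cite{kaurov,sellin}.

\subsection{Large lattices and the size of the reversal point}\label{sec:size}

The remainder estimate in Sec.~\ref{sec:general} was proved at fixed $L$. We now show that
the expansion itself has no infrared divergences, at any order and in any dimension.

Use the scaled units of Eq.~(\ref{eq:H0}). The eigenvalues of $K_\vk$ then lie between
constant multiples of $\hat k^2$, and those of $M_\vk$ between positive constants. The
eigenvalues of $Q_\vk=(K_\vk^{1/2}M_\vk K_\vk^{1/2})^{1/2}$ are thus comparable to $\hat k$.
In terms of $\xi'=K_\vk^{-1/2}\xi$ and $\phi'=K_\vk^{1/2}\phi$, the propagators at imaginary
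time $\tau$ are
\begin{equation}
\langle\xi'\xi'\rangle=\frac{\e{-Q_\vk|\tau|}}{2Q_\vk},\qquad
\langle\phi'\phi'\rangle=\frac{Q_\vk}{2}\,\e{-Q_\vk|\tau|},\qquad
\langle\xi'\phi'\rangle=\frac{\ii}{2}\operatorname{sgn}(\tau)\,\e{-Q_\vk|\tau|}.
\end{equation}
The vertices contain only $\xi=O(\hat k)\,\xi'$ and $\theta=O(1)\,\phi'$. Every line joining
two such fields is therefore bounded by $C\hat k\,\e{-c\hat k|\tau|}$, with constants
independent of $L$. The same is true of its derivatives with respect to $\lambda$ and
$r_\alpha$.

By the linked-cluster theorem, $d_p$ is a finite sum of connected diagrams. Weyl ordering
means that contractions within a vertex are symmetrized. In each diagram, choose a spanning
tree and bound the lines outside it by constants. Each time integral along the tree is at
most $2C/c$. What remains is a normalized average of a bounded function of the loop momenta.
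A diagram in which some line has identically zero momentum vanishes, since that mode is
absent from $X$. In every other diagram the function is continuous outside a closed set of
measure zero, so its Riemann sums converge.

Thus every $d_p$, together with its derivatives, is bounded uniformly in $L$ and has a limit
as $L\to\infty$. In particular, $\cA$ and $\cB$ converge to Brillouin-zone integrals, which
are strictly positive for the repulsive on-site model. Each term of the series omitted from
Eq.~(\ref{eq:main}) is $O(g(t\lambda+U))$ with a constant independent of $L$. Order by order,
Eqs.~(\ref{eq:main}) and (\ref{eq:reversal}) therefore hold for the infinite lattice as well.

We finally estimate $U_c$ for the symmetric mixture, writing $\vartheta=\sqrt{1-y^2}$. Here
$c_\pm^2=2tnU(1\pm y)$, and Eqs.~(\ref{eq:A}) and (\ref{eq:D2}) take the form
\begin{equation}\label{eq:AB}
\cA=\frac{y^2I}{2\vartheta(1+\vartheta)^{3/2}},\qquad
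\cB=\frac1{N_s^2}{\sum_{\vk_1+\vk_2+\vk_3=0}}^{\!\!\!\!\!\prime}\ \
\hat k_{1x}^2\hat k_{2x}^2\hat k_{3x}^2\,f(\hat k_1^2,\hat k_2^2,\hat k_3^2),
\end{equation}
where $f$ is the frequency integral with its prefactor. The function $f$ is convex, because
each factor $G$ is log-convex in $\hat k^2$. In imaginary time,
\begin{equation}
G(\vk,\tau)=U_{AB}\,\frac{\Omega_+\e{-\Omega_+|\tau|}-\Omega_-\e{-\Omega_-|\tau|}}
{2(\Omega_+^2-\Omega_-^2)} .
\end{equation}
Integrating its cube over $\tau$ gives
\begin{equation}
f(z,z,z)=\frac{y^3}{72z^2(1+\vartheta)(4+5\vartheta)} .
\end{equation}

The weights of $f$ in Eq.~(\ref{eq:AB}) are easily summed in real space, where $\hat k_x^2$
is the stencil $(-1,2,-1)$ and $\hat k_x^4$ is $(1,-4,6,-4,1)$. The total weight is
$8-1-1=6$. For $L\geq4$, the weighted mean of $\hat k_{px}^2$ is $(24-4-4)/6=8/3$, so that of
$\hat k_p^2$ is $\bar z=2d+2/3$. Jensen's inequality yields
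$\cB\geq6f(\bar z,\bar z,\bar z)$, and hence
\begin{equation}\label{eq:bound}
\frac{U_c}{t}\leq\bigg[\frac{6\bar z^2I\,(4+5\vartheta)}
{y\vartheta\sqrt{1+\vartheta}}\bigg]^{2/3}n^{-1/3}.
\end{equation}
Moreover, $\sum_\mu\sin^2k_\mu\leq\hat k^2-\hat k^4/(4d)$ shows that the average of
$\sin^2k_x/\hat k^2$ is at most $1/(2d)$. The Cauchy-Schwarz inequality then gives
$I\leq1/(2\sqrt d)$.

For $y=4/5$, we obtain $U_c<93\,t\,n^{-1/3}$ on every cubic lattice with $L\geq4$. On a ring
of three sites, Eq.~(\ref{eq:bound}) is an equality with $\bar z=3$ and $I=1/(2\sqrt3)$, and
the same $y$ gives $U_c\approx32\,t\,n^{-1/3}$. The ring provides a simple test of our
formulas by exact diagonalization.

These prefactors are large. Extrapolated to $n\sim1$, beyond the range of our proof, they
would place the reversal in the strongly correlated region, where it has been seen in
simulations \cite{sellin}. The separation from the Mott scale grows as $n^{4/3}$. The natural
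setting for the effect is therefore an array of tubes or pancakes with many atoms per site
\cite{morsch}, provided that a single-band description remains adequate.

\section{Summary}\label{sec:summary}

We have derived a weak-coupling formula for the drag in a two-component lattice condensate,
Eq.~(\ref{eq:main}), that remains valid for all $U$ between $t/n$ and a small multiple of
$tn$. Besides the Bogoliubov term, it contains the three-phonon term of Eq.~(\ref{eq:D2}),
which is odd in the interspecies interaction and absent in the continuum. With
nearest-neighbor hopping and on-site interactions, this term dominates for $U\gg tn^{-1/3}$.
In a repulsive mixture it makes the drag negative while the condensate fraction is still
close to one. For a symmetric mixture at large integer filling, the negative sign persists to
arbitrary $U/(tn)$, apart from possible isolated zeros of the limiting drag.

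These statements are proved on every finite lattice. For the infinite lattice, the
weak-coupling results hold to each order of the expansion; we have not proved a bound on the
full remainder that is uniform in the volume. Nonzero temperature and the miscibility
boundary $U_{AB}^2=U_AU_B$ lie outside the present analysis.

\begin{thebibliography}{99}
\bibitem{jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller,
Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{morsch} O. Morsch and M. Oberthaler, Rev. Mod. Phys. \textbf{78}, 179 (2006).
\bibitem{ab} A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP \textbf{42}, 164 (1975).
\bibitem{dahl} E. K. Dahl, E. Babaev, and A. Sudb{\o}, Phys. Rev. Lett. \textbf{101},
255301 (2008).
\bibitem{fil} D. V. Fil and S. I. Shevchenko, Phys. Rev. A \textbf{72}, 013616 (2005).
\bibitem{ls} J. Linder and A. Sudb{\o}, Phys. Rev. A \textbf{79}, 063610 (2009);
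arXiv:0905.1330.
\bibitem{hofer} P. P. Hofer, C. Bruder, and V. M. Stojanovi\'c, Phys. Rev. A \textbf{86},
033627 (2012); arXiv:1208.1659.
\bibitem{hartman} S. Hartman, E. Erlandsen, and A. Sudb{\o}, Phys. Rev. B \textbf{98},
024512 (2018); arXiv:1805.11156.
\bibitem{romito} D. Romito, C. Lobo, and A. Recati, Phys. Rev. Research \textbf{3},
023196 (2021); arXiv:2002.03955.
\bibitem{kuklov} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. \textbf{90},
100401 (2003).
\bibitem{kaurov} V. M. Kaurov, A. B. Kuklov, and A. E. Meyerovich, Phys. Rev. Lett.
\textbf{95}, 090403 (2005).
\bibitem{sellin} K. Sellin and E. Babaev, Phys. Rev. B \textbf{97}, 094517 (2018);
arXiv:1801.03052.
\bibitem{choi} M.-S. Choi \textit{et al.}, Phys. Rev. Lett. \textbf{81}, 4240 (1998);
arXiv:cond-mat/9802199.
\bibitem{contessi} D. Contessi, D. Romito, M. Rizzi, and A. Recati, Phys. Rev. Research
\textbf{3}, L022017 (2021).
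\bibitem{colussi} V. E. Colussi, F. Caleffi, C. Menotti, and A. Recati, SciPost Phys.
\textbf{12}, 111 (2022).
\bibitem{kiely} T. G. Kiely, C. Zhang, and E. J. Mueller, arXiv:2502.00542.
\bibitem{levchenko} A. Levchenko and A. Kamenev, Phys. Rev. Lett. \textbf{100},
026805 (2008).
\bibitem{mora} C. Mora and Y. Castin, Phys. Rev. A \textbf{67}, 053615 (2003).
\bibitem{klein} M. Klein and E. Rosenberger, \textit{Harmonic approximation of difference
operators}, arXiv:1706.06357; \textit{Asymptotic eigenfunctions for a class of difference
operators}, arXiv:1702.00965.
\bibitem{kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer,
Berlin, 1976), Chap.~VII.
\bibitem{kls} T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. \textbf{53},
1019 (1988); E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\end{thebibliography}
\end{document}
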